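\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathrm G}
\newcommand{\T}{\mathrm T}
\newcommand{\W}{\mathrm W}
\newcommand{\E}{\mathrm E}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\SL}{SL}
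\DeclareMathOperator{\GL}{GL}

\begin{document}
\pagestyle{plain}

\title{On the Morava K-theory of Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the Morava K-theory of a simply connected Kac-Moody group $\G$ at all primes and heights. If $\G$ is of indefinite type with $n\geq 3$ simple roots, there is a critical height. From that height on, the Morava K-theory has $n$ odd generators, as for a compact Lie group. Below it there are no classes of odd degree at all. For almost all primes the critical height is $\rho-1$ or $\rho$ if the Cartan matrix is non-symmetrizable of rank $\rho$, and it is within two of $\rho/2$ in the symmetrizable case. We illustrate the results with the series $\E_n$. Its stable group has even Morava K-theory at every prime and every positive finite height, and therefore has Landweber flat Brown-Peterson cohomology.
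\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
Kac-Moody groups are built from generalized Cartan matrices in the way that simply connected compact Lie groups are built from Cartan matrices. Their cohomology is studied through the flag variety and the operators of the nil Hecke ring, by a method due to Kac and Peterson \cite{K1,K2,KP} and developed by Kitchloo \cite{Ki1}. With coefficients in $\F_p$ the answer has the same shape as for a compact group. It is an extension of an exterior algebra by an evenly graded algebra, with one exterior generator for each simple root. Rationally, a group of indefinite type retains at most one odd generator \cite{K2,ZJ}. The Morava K-theories lie between these two extremes. For compact Lie groups they have been studied since Hodgkin's theorem on complex K-theory \cite{Ho}; see \cite{Y,HMNS}. In the Kac-Moody setting, generalized cohomology theories of the flag varieties are treated in \cite{HHH,CZZ}, but those papers do not address the groups.

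\medskip
\noindent
Our purpose is to show that the Morava K-theory of an indefinite Kac-Moody group changes character abruptly at one height, and to locate that height. At large heights the group resembles a compact Lie group. At small heights it resembles the Eilenberg-MacLane space $K(\Z,3)$, whose Morava K-theory is even \cite{RW}. For almost all primes the change takes place at a height proportional to the rank of the Cartan matrix. For the stable group of the series $\E_n$, introduced in \cite{Ki2}, it never takes place.

\medskip
\noindent
Sections 3 and 4 carry the arguments of \cite{K1} and \cite[Section 6]{Ki1} over to a formal group of finite height, using the operators of \cite{BE,CZZ}. Section 5 bounds the critical height from above by evaluating at torsion points, in the spirit of \cite{HKR}, and uses a rigidity theorem of Chai \cite{C} to show that the change is abrupt. The main new argument is in Section 6, and it gives the lower bound. We interpolate between elements of a congruence subgroup to produce a differential operator, and we control this operator by Gorenstein duality. The idea of extracting derivations from congruence subgroups is familiar from \cite{C,AWZ}, but the results there say nothing about the ideals of finite codimension that we have to exclude.

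\section{Background and Statement of New Results}

\noindent
Let $A$ be an indecomposable generalized Cartan matrix of size $n$ and rank $\rho$. Let $\G$ be the unitary form of the simply connected Kac-Moody group of $A$, with maximal torus $\T$ of rank $n$ and Weyl group $\W$. The group denoted $\mathrm K(A)$ in \cite[Section 2]{Ki1} is homeomorphic to the product of $\G$ with a torus of rank $n-\rho$. The flag variety $\G/\T$ has only even cells, and there is a fibration
\[ \G \stackrel{\pi}\longrightarrow \G/\T \stackrel{\psi}\longrightarrow \BT. \]

\medskip
\noindent
Fix a prime $p$ and a height $1\leq h<\infty$. Put $q=p^h$ and $k=\overline{\F}_p$, and let $F$ be a formal group law of height $h$ over $k$. Let $\cE$ be the Lubin-Tate spectrum of $F$ and $\cK$ its residue field, chosen as an associative $\cE$-algebra \cite{An}. Then $\cK$ is $2$-periodic with $\pi_0\cK=k$. It is a wedge of even suspensions of the Morava K-theory $K(h)$, so $\cK^*(X)$ is even if and only if $K(h)_*(X)$ is. Write
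\[ R=\cK^0(\BT)=k[[x_1,\ldots,x_n]], \]
with maximal ideal $\fm$. Let $J\subset R$ be the kernel of $\psi^*$. Following \cite{KP}, we call it the ideal of {\em generalized invariants}. Our starting point is an analog of the structure theorem of Kac.

\begin{thm}\label{structure}
The ideal $J$ is generated by a regular sequence, of length $c\leq n$ say. The image of $\pi^*$ is the even algebra $B=\cK^*(\G/\T)\otimes_R k$. The algebra $\cK^*(\G)$ has a finite multiplicative filtration with associated graded
\[ B\otimes_k\Lambda(y_1,\ldots,y_c), \]
where the classes $y_i$ have odd degree.
\end{thm}

\noindent
The problem is to find $c$. Define the {\em critical height} $h_p(\G)$ to be the least $h\geq 1$ for which $c=n$. It equals one in finite and in affine type.

\begin{thm}\label{dichotomy}
For every prime $p$ we have $h_p(\G)\leq\rho$, and $c=n$ for all $h\geq h_p(\G)$. If $A$ is of indefinite type and $n\geq3$, then $c=0$ for all $h<h_p(\G)$. At these heights $\psi^*$ is injective, $\pi^*$ is surjective, and $K(h)_*(\G)$ is concentrated in even degrees.
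\end{thm}

\noindent
A symmetrizable matrix $A$ determines a nondegenerate rational quadratic form of rank $\rho$, up to a scalar. Let $w_p$ be its Witt index over $\Q_p$. For almost all $p$ one has $\rho/2-1\leq w_p\leq\rho/2$. Our main result is the following.

\begin{thm}\label{main}
Let $A$ be of indefinite type with $n\geq3$. For all but finitely many primes $p$:
\begin{enumerate}
\item[(a)] If $A$ is not symmetrizable, then $\rho-1\leq h_p(\G)\leq\rho$.
\item[(b)] If $A$ is symmetrizable, then $w_p-1\leq h_p(\G)\leq\rho-w_p$.
\end{enumerate}
The upper bounds hold at every prime.
\end{thm}

\begin{remark}
Some primes do have to be excluded; see Remark \ref{badprime}. We do not determine which of the remaining values is taken. In (a), for instance, the Morava K-theory is even for $h\leq\rho-2$ and has $n$ odd generators for $h\geq\rho$, and the one height $h=\rho-1$ is left open. We expect it to be even there.
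\end{remark}

\noindent
Next we turn to the stable groups of \cite{Ki2}. Say that the Dynkin diagram of $A$ {\em ends in a tail} if it has nodes $t_0,t_1,t_2$, with simple edges from $t_1$ to $t_0$ and to $t_2$, and no other edge meets $t_1$ or $t_2$. Prolonging the tail by nodes $t_3,\ldots,t_j$ gives groups $\G_j$, and we put $\G_\infty=\hocolim_j\G_j$. The series $\E_n$ gives the stable group $\E_\infty$.

\begin{thm}\label{stable}
\mbox{}
\begin{enumerate}
\item[(a)] At every prime, $K(h)_*(\E_n)$ is even if $n\geq 6h+18$, and it is not even if $10\leq n\leq 2h-2$.
\item[(b)] At every prime, $K(h)_*(\E_\infty)$ is even for all $1\leq h<\infty$. The $p$-completed Brown-Peterson cohomology of $\E_\infty$ is even and Landweber flat.
\item[(c)] Let $A$ be invertible and of indefinite type, with $n\geq9$, and suppose that its diagram ends in a tail. Then the conclusions of (b) hold for $\G_\infty$ at all but finitely many primes.
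\end{enumerate}
\end{thm}

\begin{remark}
The classical stable groups $\mathrm{SU}$, $\mathrm{Spin}$ and $\mathrm{Sp}$ have odd classes at every height. The ordinary cohomology of $\E_\infty$ is not even either, since $H^3(\E_\infty,\Z)=\Z$. Note also that if $h_p(\G)>1$, with $\G$ as in Theorem \ref{main}, then no odd sphere is a $p$-local retract of $\G$. A compact connected Lie group, in contrast, is a product of odd spheres at every large prime.
\end{remark}

\section{Divided Differences and Generalized Invariants}

\noindent
Let $P$ be a free $\Z_p$-module of finite rank, with dual $Y$. We write $k[[P]]$ for the ring of functions on the formal group $Y\otimes F$. It is functorial in $P$. Each $\lambda\in P$ gives an element $x_\lambda$, with $x_{\lambda+\mu}=x_\lambda+_Fx_\mu$, and $k[[P]]$ is the power series ring on the elements attached to a basis. In this section $R$ denotes any such ring, and $\ord$ denotes the $\fm$-adic order. We will often use two facts:
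\begin{enumerate}
\item[(i)] $x_\lambda-x_\mu$ is a unit multiple of $x_{\lambda-\mu}$.
\item[(ii)] If $\lambda$ is primitive, then $\ord x_{p^j\lambda}=q^j$.
\end{enumerate}

\begin{defn}
Let $0\neq\alpha\in P$ and $v\in Y$, with $\alpha(v)=2$ or $\alpha(v)=0$. Let $u_{\alpha,v}$ be the automorphism $\lambda\mapsto\lambda-\lambda(v)\alpha$ of $P$. It is a reflection in the first case and a transvection in the second. The associated divided difference is the operator on $R$ given by
\[ \partial_{\alpha,v}(f)=\frac{f-u_{\alpha,v}(f)}{x_\alpha}. \]
\end{defn}

\noindent
The division is possible by (i). Dropping subscripts, we have
\begin{equation}\label{leibniz}
\partial(fg)=\partial(f)\,g+u(f)\,\partial(g).
\end{equation}
Given a family $\mathcal D$ of divided differences, call an ideal {\em stable} if every member of $\mathcal D$ preserves it. It is then preserved by the automorphisms $u=1-x_\alpha\partial$ as well. Define
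\[ J(\mathcal D)=\{f\in R \mid \partial_1\cdots\partial_j(f)\in\fm \text{ for all } j\geq0 \text{ and all } \partial_1,\ldots,\partial_j\in\mathcal D\}. \]
This is an ideal by \eqref{leibniz}, and it is the largest proper stable ideal.

\begin{lemma}\label{free}
Let $M$ be a pseudocompact $R$-module annihilated by $J(\mathcal D)$. Suppose that each $\partial\in\mathcal D$ acts continuously on $M$, so that \eqref{leibniz} holds for $f\in R$ and $g\in M$. Then $M$ is a product of copies of $R/J(\mathcal D)$.
\end{lemma}
\begin{proof}
Lift a topological basis of $M/\fm M$ to topological generators $e_j$ of $M$. Let $\fa\subseteq\fm$ be the ideal generated by the coefficients of all relations $\sum a_je_j=0$. It suffices to show that $\fa$ is stable, since then $\fa\subseteq J(\mathcal D)$.

Fix $\partial\in\mathcal D$, and let $\fa'$ be the ideal generated by the elements $\partial(a_j)$, taken over all relations. Applying $\partial$ to a relation gives
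\[ \sum\partial(a_j)\,e_j+\sum u(a_j)\,\partial(e_j)=0. \]
Here $u(a_j)=a_j-x_\alpha\partial(a_j)$ lies in $\fa+\fm\fa'$. Expand the elements $\partial(e_j)$ in the generators. Since ideals of $R$ are closed, we get $\fa'\subseteq\fa+\fm\fa'$. Nakayama's lemma gives $\fa'\subseteq\fa$.
\end{proof}

\begin{corr}\label{ci}
The ideal $J(\mathcal D)$ is generated by a regular sequence.
\end{corr}
\begin{proof}
Put $I=J(\mathcal D)$. The ideal $I^2$ is stable, so $I/I^2$ is free over $R/I$ by the lemma. In a regular local ring, such an ideal is generated by a regular sequence \cite{V}.
\end{proof}

\section{The Morava K-theory of $\G$}

\noindent
Now let $Y$ be the free $\Z_p$-module on the simple coroots $\alpha_i^\vee$, and let $P$ be its dual, with basis the fundamental weights $\omega_i$. Then $\cK^0(\BT)=k[[P]]$. Write $\partial_i=\partial_{\alpha_i,\alpha_i^\vee}$. Put $M=\cK^0(\G/\T)$. This is a quotient of $\cE^0(\G/\T)$, so it is commutative even when $p=2$. It is complete for the skeletal filtration, with associated graded $H^*(\G/\T,k)$.

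\begin{claim}\label{kernel}
The operators $\partial_i$ act on $M$, compatibly with $\psi^*$, and they satisfy \eqref{leibniz} for $f\in R$ and $g\in M$. Moreover $J=J(\{\partial_1,\ldots,\partial_n\})$.
\end{claim}
\begin{proof}
The compact Levi subgroup $\mathrm L_i\supset\T$ of the node $i$ has a two dimensional representation with weights $\omega_i$ and $\omega_i-\alpha_i$. So $\G/\T\to\G/\mathrm L_i$ and $\BT\to\mathrm{BL}_i$ are projective bundles. Put $x=x_{\omega_i}$ and $x'=x_{\omega_i-\alpha_i}$. Each element of $M$ or of $R$ is uniquely of the form $a+bx$, with $a$ and $b$ pulled back from the base. Define $A_i(a+bx)=b$.

The classes $x+x'$ and $xx'$ come from the base. The simple reflection sends $a+bx\in R$ to $a+bx'$. It follows that $A_i$ satisfies \eqref{leibniz}, and that on $R$ we have $\partial_i=\frac{x-x'}{x_{\alpha_i}}A_i$. The fraction is a unit, and we use the same formula to define $\partial_i$ on $M$. In particular $J$ is a proper stable ideal.

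Conversely, suppose that $\psi^*(f)\neq0$. The operator $A_i$ lowers the skeletal filtration by two. It induces the operator of the same name on $H^*(\G/\T,k)$, by \cite[Claim 5.2]{Ki1}. By the formula for the action on the Schubert basis \cite[Theorem 4.2]{Ki1}, some product of the $A_i$ takes the leading term of $\psi^*(f)$ to a nonzero constant. This product takes $f$ to a unit, so $f$ lies in no proper stable ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The first statement is Corollary \ref{ci}. Write $\cK^X$ for the function spectrum from $X_+$ to $\cK$. There is an equivalence of algebras
\[ \cK^{\G/\T}\otimes_{\cE^{\BT}}\cE\simeq\cK^{\G}. \]
Indeed, $\cE$ is a finite $\cE^{\BT}$-module, so the corresponding statement for an arbitrary principal $\T$-bundle reduces to the bundle over a point, where it is the Gysin sequence. Filtering the three factors by their Whitehead towers gives a multiplicative spectral sequence. Up to the periodicity, it starts from $\Tor^R(M,k)$.

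By Lemma \ref{free} and Claim \ref{kernel}, $M$ is flat over $R/J$. Hence
\[ \Tor^R(M,k)=M\otimes_{R/J}\Tor^R(R/J,k)=(M/\fm M)\otimes_k\Lambda(J/\fm J). \]
This algebra is generated in homological degrees $0$ and $1$. The differentials lower the homological degree by at least two, so they all vanish. The edge homomorphism identifies the part of homological degree zero with the image of $\pi^*$.
\end{proof}

\section{The Critical Height}

\noindent
Let $\ell(h)=\dim_kR/J$, which may be infinite. Then $c=n$ exactly when $\ell(h)$ is finite.

\begin{claim}\label{monotone}
$\ell(h+1)\leq\ell(h)$.
\end{claim}
\begin{proof}
Consider the matrix whose entries are the constant terms of $\partial_{i_1}\cdots\partial_{i_j}(x^\mu)$, with rows indexed by words and columns by monomials. Its rank is $\ell(h)$, by Claim \ref{kernel}. The matrix is defined for a formal group law of finite height over any field of characteristic $p$, and its rank depends only on the height, by Lazard's classification. Choose a formal group law over $k[[t]]$ with special height $h+1$ and generic height $h$. The rank of a matrix cannot increase under specialization.
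\end{proof}

\noindent
Let $P_0\subseteq P$ be the smallest direct summand containing the roots. It has rank $\rho$, and its dual $Y_0$ is a quotient of $Y$. Let $\overline\Phi\subset P_0\times Y$ be the closure of the set of pairs $(\alpha,\alpha^\vee)$, with $\alpha$ a real root.

\begin{lemma}\label{upper}
Suppose that $P_1\subset P_0$ is a direct summand of corank $h$ which does not meet the closure of the set of real roots. Then $\ell(h)$ is finite.
\end{lemma}
\begin{proof}
By compactness, $P_1+p^jP_0$ contains no real root when $j$ is large. So there is a homomorphism $\phi:P\to(\Z/p^j)^h$ that is nonzero on every real root. Lift $F$ to a complete discrete valuation ring $\mathcal O$ of characteristic zero, with residue field $k$, over which its $p^j$-torsion points are defined. Identify the group of these points with $(\Z/p^j)^h$.

Each $\phi'$ in the finite orbit $\W\phi$ defines a ring map $\mathcal O[[x_1,\ldots,x_n]]\to\mathcal O$, sending $x_\lambda$ to $\phi'(\lambda)$. Let $I$ be the intersection of the kernels. No $x_{\alpha_i}$ is sent to zero, so $I$ is preserved by the divided differences $\partial_i$ of the lifted law. The quotient by $I$ is a nonzero finite free $\mathcal O$-module. So the image of $I$ in $R$ is a proper stable ideal of finite codimension. It is contained in $J$.
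\end{proof}

\noindent
Since $\alpha(\alpha^\vee)=2$, we may always take $P_1=0$. This gives $h_p(\G)\leq\rho$. If $A$ is symmetrizable, the norms of the real roots take finitely many values, all nonzero. So we may take $P_1$ to be totally isotropic of rank $w_p$, and get $h_p(\G)\leq\rho-w_p$. In finite or affine type the real roots have finite image in $P$, and the lemma gives $h_p(\G)=1$.

\begin{remark}\label{badprime}
Suppose that an odd prime $p$ divides all off-diagonal entries of $A$. Then every real root is congruent modulo $p$ to some $\pm2\omega_i$. Taking $P_1$ to be the kernel of $\sum\alpha_i^\vee$, we find $h_p(\G)=1$, however large $\rho$ is.
\end{remark}

\begin{claim}\label{nilpotent}
If every $x_{\alpha_i}$ is nilpotent in $R/J$, then $\ell(h)$ is finite.
\end{claim}
\begin{proof}
For large $j$, the elements $x_{p^j\alpha_i}/x_{\alpha_i}$ lie in $J$. For any $\lambda\in P$, the element $\partial_i(x_{p^j\lambda})$ is a multiple of $x_{p^j\alpha_i}/x_{\alpha_i}$. So $J$ and the elements $x_{p^j\lambda}$ generate a proper stable ideal. It has finite codimension, and it equals $J$ by maximality.
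\end{proof}

\noindent
Assume now that $A$ is of indefinite type with $n\geq3$. Then $\W$ is not virtually abelian, and $\rho\geq3$. We need the following result on the reflection representation of dimension $\rho$, whose $p$-adic lattice is $Y_0$.

\begin{thm}\label{zariski}\cite[Theorem 1.1 and Section 2]{ADLM}, \cite{BH}
The Zariski closure of $\W$ in this representation is the orthogonal group of the invariant form if $A$ is symmetrizable. Otherwise it is the group of matrices of determinant $\pm1$.
\end{thm}

\noindent
In particular, every subgroup of finite index in $\W$ acts absolutely irreducibly on $V_0=Y_0\otimes\Q$.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
It remains to show that $J=0$ if $\ell(h)$ is infinite. By Claim \ref{nilpotent}, some minimal prime $\mathfrak p$ over $J$ omits some $x_{\alpha_i}$. The ideal $J$ is preserved by $\W$. It is also preserved by the scalars $\Z_p^\times$, because conjugation by a scalar multiplies $\partial_i$ by a unit. So $\mathfrak p$ is preserved by a normal subgroup $\W'\subseteq\W$ of finite index and by an open subgroup of $\Z_p^\times$.

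By \cite[Theorem 4.3]{C}, a reduced irreducible closed formal subscheme of a $p$-divisible formal group over $k$ that is preserved by an open subgroup of $\Z_p^\times$ is a $p$-divisible subgroup. Let $\mathbb D$ be the division algebra $\operatorname{End}(F)\otimes\Q$, and put $V=Y\otimes\Q$. Then $\mathfrak p$ corresponds to a $\W'$-invariant $\mathbb D$-subspace $V'\subseteq V\otimes\mathbb D$. Its image in $V_0\otimes\mathbb D$ is nonzero, by the choice of $\mathfrak p$. By absolute irreducibility, this image is all of $V_0\otimes\mathbb D$.

The group $\W$ acts trivially on the kernel $Z$ of $V\to V_0$. So $\W'$ acts trivially on $(V\otimes\mathbb D)/V'$. But the space of $\W'$-coinvariants of $V$ vanishes. Indeed, it is a quotient of $Z$, so $\W$ acts trivially on it, while $V$ is spanned by coroots, each of which is negated by a reflection. Thus $V'=V\otimes\mathbb D$, and $\mathfrak p=0$.
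\end{proof}

\section{Ideals Stable under Transvections}

\noindent
This section is pure algebra. We take $P=\Z_p^m$ and $R=k[[P]]=k[[x_1,\ldots,x_m]]$. Let $\mathcal T$ be the family of all $\partial_{\beta,v}$ with $\beta$ primitive and $\beta(v)=0$. Consider the condition
\begin{equation}\label{star}
m\,(3p)^{h+1}\leq(p-1)^2\,p^{m-2}.
\end{equation}
It implies $h\leq m-2$. Conversely, if $h\leq m-2$, it holds for all large $p$.

\begin{thm}\label{key}
If \eqref{star} holds, then no proper ideal of finite codimension in $R$ is stable under $\mathcal T$.
\end{thm}

\noindent
We begin with two statements about the associated graded ring $S=k[x_1,\ldots,x_m]$, for $m\geq3$. Call the elements of $P/pP$ rational linear forms, and the elements of $Y/pY$ rational vectors. The operator $\partial_{\beta,v}$ lowers the order by at most one. It induces the operator $\Delta_{\beta,v}=(1-u_{\beta,v})/\beta$ on $S$, which satisfies \eqref{leibniz}. Let $D_\xi$ be the derivative along a rational vector $\xi$. Put
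\[ N=(p-1)p^{m-2}. \]

\begin{lemma}\label{gap}
Let $\xi$ be a nonzero rational vector. Let $\fd\subset S$ be a proper homogeneous ideal, stable under those $\Delta_{\beta,v}$ for which $\beta(\xi)=0$. Then each homogeneous element of $\fd$ of degree less than $N$ is divisible by every nonzero rational linear form that vanishes on $\xi$.
\end{lemma}
\begin{proof}
Choose coordinates so that the given form is $x_1$, and $x_1,\ldots,x_{m-1}$ vanish on $\xi$. Let $\overline\fd$ be the image of $\fd$ in $S/(x_1)=k[x_2,\ldots,x_m]$. Suppose it is nonzero, and let $f\in\overline\fd$ be a nonzero homogeneous element of least degree. We must show that $\deg f\geq N$.

We have $\Delta_{x_1,v}\equiv D_v$ modulo $x_1$. So $\overline\fd$ is closed under all partial derivatives. By minimality they annihilate $f$, and so $f=g^p$.

The transvections $u_{\beta,v}$ with $\beta(\xi)=0$ generate the stabilizer of $\xi$ in $\SL_m(\F_p)$. They act trivially on $\fd/S^+\fd$, since $1-u=\beta\Delta$. So $f$, and with it $g$, is fixed by those elements of the stabilizer that preserve the line spanned by $x_1$. On $S/(x_1)$ these elements induce all of $\GL_{m-2}(\F_p)$ in the variables $x_2,\ldots,x_{m-1}$. They also induce all substitutions $x_m\mapsto x_m+\lambda$, with $\lambda$ a rational form in those variables. The invariants of this group are generated by $\prod_\lambda(x_m+\lambda)$, of degree $p^{m-2}$, and by the Dickson invariants \cite{D}, of degrees $p^{m-2}-p^i$ for $0\leq i\leq m-3$. As $g$ is not constant, $\deg f\geq p\,(p^{m-2}-p^{m-3})=N$.
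\end{proof}

\begin{corr}\label{descent}
Let $\fc\subset S$ be a proper homogeneous ideal stable under all the $\Delta_{\beta,v}$.
\begin{enumerate}
\item[(a)] $\fc$ is zero in degrees less than $N$.
\item[(b)] Suppose that $g\,D_\xi(\fc)\subseteq\fc$, for some nonzero rational vector $\xi$ and some nonzero homogeneous $g$ of degree less than $N/m$. Then $\fc$ is generated by $p$-th powers.
\end{enumerate}
\end{corr}
\begin{proof}
There are $(p^m-1)/(p-1)>N$ pairwise non-proportional rational linear forms. So (a) follows from the lemma.

For (b), note that $\SL_m(\F_p)$ preserves $\fc$ and is transitive on nonzero rational vectors. So a product $g'$ of $m$ translates of $g$ satisfies $g'D_\xi(\fc)\subseteq\fc$ for every $\xi$, and $\deg g'<N$. Consider the ideals $\mathfrak e_\xi=\fc+D_\xi(\fc)$ and $\fd_\xi=(\fc:\mathfrak e_\xi)$. If $\beta(\xi)=0$, then $\Delta=\Delta_{\beta,v}$ commutes with $D_\xi$. Hence $\Delta$ preserves $\mathfrak e_\xi$, and $u(\mathfrak e_\xi)=\mathfrak e_\xi$. The identity $u(e)\Delta(f)=\Delta(ef)-\Delta(e)f$ then shows that $\Delta$ preserves $\fd_\xi$.

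The ideals $\fd_\xi$ with $\xi\neq0$ are conjugate, and they contain $g'$. If they were proper, the lemma would make $g'$ divisible by every nonzero rational linear form, which is impossible. So $\fc$ is closed under all partial derivatives. Such an ideal is generated by $p$-th powers.
\end{proof}

\noindent
We now construct the differential operator. Let $D^{(j)}$ denote the Hasse derivatives on $S$ in the last variable, so that $f(x_1,\ldots,x_m+z)=\sum_j D^{(j)}(f)z^j$.

\begin{lemma}\label{operator}
Assume \eqref{star}, and let $r\geq1$. There is a nonzero homogeneous $\Pi_0\in S$, with $r\leq\deg\Pi_0<rN/m$, and a $k$-linear operator $\Theta$ on $R$ with the following properties.
\begin{enumerate}
\item[(a)] $\Theta$ preserves every ideal that is stable under $\mathcal T$.
\item[(b)] With $\nu=\deg\Pi_0-r$, we have $\Theta(\fm^i)\subseteq\fm^{i+\nu}$ for all $i$. The induced operator of degree $\nu$ on $S$ is $\Pi_0D^{(r)}$.
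\end{enumerate}
\end{lemma}
\begin{proof}
Put $e=h+1\leq m-1$, and regard $\Z^e$ as the span of the first $e$ basis vectors of $P$. For $a\in\Z^e$ put $z_a=x_{pa}$. Let $u_a$ be the automorphism of $R$ that sends $x_m$ to $x_m+_Fz_a$ and fixes the other variables. It is a transvection or the identity, so it preserves every stable ideal.

Let $b\geq1$ be the integer with $b^e\leq r<(b+1)^e$, and choose a subset $\Sigma\subseteq\{0,\ldots,b\}^e$ with $r+1$ elements. Let $\Pi$ be the product of the $z_a$ over all nonzero $a\in\{-b,\ldots,b\}^e$, and let $\Pi_0$ be its leading form. Define
\[ \Theta=\sum_{a\in\Sigma}\frac{\Pi}{\prod_{a'\in\Sigma\setminus\{a\}}(z_a-z_{a'})}\;u_a. \]
For fixed $a$, the factors of the denominator are unit multiples of distinct factors $z_{a-a'}$ of $\Pi$. So the coefficients lie in $R$. This proves (a), and also shows that $\ord\Pi\geq r$.

Write $f(x_1,\ldots,x_m+_Fz)=\sum_j\widetilde D_j(f)z^j$. Then $\widetilde D_j$ lowers the order by at most $j$, and it induces $D^{(j)}$ on $S$. Let $H_i$ be the complete symmetric polynomial of degree $i$ in the elements $z_a$, $a\in\Sigma$. Lagrange's interpolation formula gives
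\[ \Theta=\Pi\sum_{j\geq r}H_{j-r}\,\widetilde D_j. \]
Since $\ord H_i\geq qi\geq2i$, the $j$-th term raises the order by at least $\nu+j-r$. This proves (b).

Finally we estimate the order of $\Pi$. No nonzero $a\in\{-b,\ldots,b\}^e$ is divisible by $p^j$ if $p^j>b$. If $p^j\leq b$, the number of such $a$ is at most $(3b/p^j)^e\leq3^er\,p^{-je}$. If $p^j$ divides $a$ exactly, then $\ord z_a=q^{j+1}$. As $p^e=pq$, we obtain
\[ \ord\Pi<\sum_{j\geq0}3^er\,p^{-je}q^{j+1}=\frac{r\,(3p)^{h+1}}{p-1}\leq\frac{rN}{m}. \qedhere \]
\end{proof}

\noindent
The point of the lemma is that the bound on $\deg\Pi_0$ is linear in $r$. This is why we need a lattice of rank greater than the height.

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $I=J(\mathcal T)$ has finite codimension. By Corollary \ref{ci}, the Artin ring $R/I$ is Gorenstein. Let $d$ be the largest integer with $\fm^d\not\subseteq I$. The image of $\fm^d$ in $R/I$ is the socle. Choose a linear functional $\tau$ on $R$ that vanishes on $I$ but not on $\fm^d$. By Gorenstein duality, every functional vanishing on $I$ has the form $f\mapsto\tau(\gamma f)$ for some $\gamma\in R$.

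Let $\tau_0$ be the functional on $S$ that is induced by $\tau$ in degree $d$ and is zero in other degrees. Put
\[ \fb=\{f\in S\mid\tau_0(fS)=0\}. \]
This is a proper homogeneous ideal, and it contains everything of degree greater than $d$. Since $\fm^{d+1}\subseteq I$ and $I$ is stable, we have $\tau_0\circ\Delta=0$ for each $\Delta=\Delta_{\beta,v}$. So for $f\in\fb$ and $g\in S$,
\[ \tau_0\big(u(g)\Delta(f)\big)=\tau_0\big(\Delta(gf)\big)-\tau_0\big(\Delta(g)f\big)=0. \]
Thus $\fb$ is stable under all the $\Delta_{\beta,v}$.

Let $r\geq1$ be the largest power of $p$ for which $\fb$ is generated by the $r$-th powers of the elements of a homogeneous ideal $\fc$. Every $\varphi\in S$ is uniquely a sum $\sum\varphi_\mu^r\,x^\mu$ over the monomials with all exponents less than $r$. It lies in $\fb$ exactly when every $\varphi_\mu$ lies in $\fc$. Therefore
\begin{equation}\label{root}
\varphi\,g^r\in\fb\quad\Longrightarrow\quad\varphi_\mu\,g\in\fc\ \text{ for all }\mu.
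\end{equation}
We have $\Delta(g^r)=\beta^{r-1}\Delta(g)^r$. Applying \eqref{root} with $\varphi=\beta^{r-1}$, for which the $\varphi_\mu$ are constants, shows that $\fc$ is stable under all the $\Delta_{\beta,v}$. By Corollary \ref{descent}(a), it follows that
\begin{equation}\label{low}
\fb\ \text{ is zero in degrees less than }\ rN.
\end{equation}

Take $\Theta$, $\Pi_0$ and $\nu$ from Lemma \ref{operator}, for this $r$. By \eqref{low} we have $0\leq\nu<rN\leq d+1$. The functional $\tau\circ\Theta$ vanishes on $I$, so
\[ \tau(\Theta f)=\tau(\gamma f) \]
for some $\gamma\in R$ and all $f\in R$. The left side vanishes for $f\in\fm^{d-\nu+1}$. If $\gamma$ had order $j<\nu$, we would get $\tau(\gamma\,\fm^{d-j})=0$. The leading form of $\gamma$ would then be a nonzero element of $\fb$ of degree $j$, contrary to \eqref{low}. So $\gamma\in\fm^\nu$. Let $\gamma_0$ be its class in degree $\nu$. Then
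\[ \tau_0\big(\Pi_0D^{(r)}(f)\big)=\tau_0(\gamma_0f)\qquad\text{for all } f\in S. \]

Apply this identity to $g^rf$, with $g\in\fc$. We have $g^r\in\fb$ and
\[ D^{(r)}(g^rf)=\big(D^{(1)}g\big)^rf+g^rD^{(r)}(f). \]
It follows that $\Pi_0\,(D^{(1)}g)^r\in\fb$ for all $g\in\fc$. Now use \eqref{root} with $\varphi=\Pi_0$. Some $\varphi_\mu$ is nonzero. It is homogeneous of degree less than $N/m$, and $\varphi_\mu D^{(1)}(\fc)\subseteq\fc$. By Corollary \ref{descent}(b), the ideal $\fc$ is generated by $p$-th powers. This contradicts the choice of $r$.
\end{proof}

\section{Lower Bounds for the Critical Height}

\noindent
We return to the notation of Section 5. Transvections will arise as products of two reflections whose roots agree on a sublattice.

\begin{defn}
A direct summand $L\subseteq Y_0$ is admissible if the following holds. For every primitive $\beta\in L^*$ and every $v\in L$ with $\beta(v)=0$, there are pairs $(\alpha,a)$ and $(\alpha',a')$ in $\overline\Phi$ such that $\alpha|_L=\alpha'|_L=\beta$, and $a'-a$ has image $v$ in $Y_0$.
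\end{defn}

\begin{lemma}\label{admissible}
If $Y_0$ has an admissible summand of rank $m$, and \eqref{star} holds, then $h<h_p(\G)$.
\end{lemma}
\begin{proof}
The ideal $J$ is $\W$-invariant, so it is stable under $\partial_{\alpha,\alpha^\vee}$ for each real root $\alpha$. These operators depend continuously on the pair, and $J$ is closed. So $J$ is stable under $\partial_{\alpha,a}$ for every $(\alpha,a)\in\overline\Phi$. The same operators preserve the subring $k[[P_0]]$.

Suppose that $\ell(h)$ is finite. Let $I$ be the image of $J\cap k[[P_0]]$ under the restriction $k[[P_0]]\to k[[L^*]]$. This is a proper ideal of finite codimension. Given $\beta$ and $v$, choose pairs as in the definition, with reflections $s$ and $s'$. Since $\alpha(a')=2+\beta(v)=2$, we find for $\lambda\in P_0$ that
\[ (s's\lambda)|_L=\lambda|_L-\lambda(v)\beta. \]
Hence, for $f\in k[[P_0]]$,
\[ \big((\partial_{\alpha',a'}-\partial_{\alpha,a})(sf)\big)\big|_L=\frac{(f-s'sf)|_L}{x_\beta}=\partial_{\beta,v}(f|_L). \]
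So $I$ is stable under $\mathcal T$, contrary to Theorem \ref{key}. Thus $\ell(h)$ is infinite, and Claim \ref{monotone} finishes the proof.
\end{proof}

\noindent
If $A$ is symmetrizable, let $Q$ be the invariant quadratic form on $Y_0$, scaled to take the value $1$ on a chosen simple coroot. Put $(x,y)=Q(x+y)-Q(x)-Q(y)$. A real coroot $a$ with $Q(a)=1$ has root $(a,-)$. We only use primes at which $Q$ is integral.

\begin{claim}\label{isotropic}
Suppose that $Y_0$ contains an orthogonal sum of $m$ hyperbolic planes. Suppose that for every $a$ in this sum with $Q(a)=1$, the pair $((a,-),a)$ lies in the image of $\overline\Phi$. Then $Y_0$ has an admissible summand of rank $m$.
\end{claim}
\begin{proof}
Write the sum as $L\oplus L^*$, with both summands totally isotropic. Given $\beta$ and $v$, choose $y\in L$ with $\beta(y)=1$. Take $a=y+\beta$ and $a'=y+v+\beta$.
\end{proof}

\begin{claim}\label{dense}
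Let $A$ be of indefinite type with $n\geq3$. For all but finitely many $p$, the image of $\overline\Phi$ in $P_0\times Y_0$ has the following property.
\begin{enumerate}
\item[(a)] If $A$ is not symmetrizable, it contains every $(\alpha,a)$ with $\alpha(a)=2$.
\item[(b)] If $A$ is symmetrizable and $\rho\geq6$, it contains every $((a,-),a)$ with $Q(a)=1$.
\end{enumerate}
\end{claim}
\begin{proof}
We use strong approximation \cite{W,N}: if $\mathrm H$ is a simply connected absolutely simple group over $\Q$, then a finitely generated Zariski dense subgroup of $\mathrm H(\Q)$ has closure $\mathrm H(\Z_p)$ for almost all $p$.

In case (a), Theorem \ref{zariski} shows that the closure of $\W$ contains $\SL(Y_0)$ for almost all $p$. For odd $p$ this group is transitive on the pairs in question.

In case (b), the determinant and the spinor norm take finitely many values on $\W$. So a subgroup of finite index is the image of a finitely generated Zariski dense subgroup of the rational spin group. For almost all $p$, the lattice $Y_0$ is unimodular and the closure of $\W$ contains the image of $\operatorname{Spin}(Y_0)$. This image contains the Eichler transformations. For odd $p$, they act transitively on the vectors with $Q(a)=1$, by Lemma \ref{eichler} in the Appendix.
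\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds were proved after Lemma \ref{upper}. Let $p$ be large. In case (a), $Y_0$ is itself admissible by Claim \ref{dense}, and we put $m=\rho$. In case (b) there is nothing to prove unless $w_p\geq3$, and then $\rho\geq6$. The unimodular lattice $Y_0$ contains an orthogonal sum of $w_p$ hyperbolic planes. So it has an admissible summand of rank $m=w_p$, by Claims \ref{isotropic} and \ref{dense}.

For $h=m-2$, condition \eqref{star} reads $m\,3^{m-1}p\leq(p-1)^2$. This holds for all $m\leq\rho$ once $p$ is large. Lemma \ref{admissible} gives $h_p(\G)\geq m-1$.
\end{proof}

\section{The Groups $\E_n$ and the Stable Groups}

\noindent
For the series $\E_n$ we can do without strong approximation, and so treat every prime. The following argument is modeled on the theory of vanishing lattices \cite{Eb}. It uses the notation of the Appendix.

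\begin{lemma}\label{allroots}
Let $A$ be simply laced, with $\E_{10}$ as a full subdiagram, and let $p$ be any prime. Then $\overline\Phi$ contains $((a,-),a)$ for every $a\in Y$ with $Q(a)=1$ and $(a,Y)=\Z_p$.
\end{lemma}
\begin{proof}
The root lattice of $\E_{10}$ is the orthogonal sum of a hyperbolic plane, with basis $e,f$, and the root lattice of $\E_8$. Its Weyl group consists of all isometries that preserve each half of the light cone \cite[Section 5.10]{K3}. Write $Y=U\perp\Lambda$, where $U$ is the span of $e$ and $f$. Let $\overline\W$ be the closure of $\W$ in $\GL(Y)$, and put
\[ \Lambda'=\{z\in\Lambda\mid\varepsilon(e,z)\in\overline\W\}. \]
This is a closed subgroup, and hence a submodule. It contains the $p$-adic lattice of $\E_8$, which contains a hyperbolic plane. Conjugating by the reflection in $e+f$ shows that $\varepsilon(f,z)\in\overline\W$ for $z\in\Lambda'$. So $\Gamma(\Lambda')\subseteq\overline\W$.

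Suppose that $\Lambda'\neq\Lambda$. Since the diagram is connected, some simple coroot $x\notin U+\Lambda'$ is adjacent to a simple coroot in $U+\Lambda'$. By Lemma \ref{eichler}, an element of $\Gamma(\Lambda')$ moves $x$ to a vector $y\in\Lambda$. This group preserves $U+\Lambda'$ and acts trivially on the quotient of $Y$ by it. So $y\notin\Lambda'$, and $(y,z)=1$ for some $z\in\Lambda'$. But the reflection $s_y$ lies in $\overline\W$ and fixes $U$, so it preserves $\Lambda'$. This gives $y=z-s_y(z)\in\Lambda'$, a contradiction.

Thus $\Lambda'=\Lambda$. By Lemma \ref{eichler}, every $a$ as in the statement is conjugate under $\overline\W$ to a simple coroot.
\end{proof}

\begin{remark}
The $p$-adic lattice of $\E_{10}$ is a sum of five hyperbolic planes for every $p$. So $h_p(\E_{10})\leq5$ always. Condition \eqref{star} with $m=5$ gives $h_p(\E_{10})\geq2$ for $p\geq5$, $h_p(\E_{10})\geq3$ for $p\geq13$, and $h_p(\E_{10})\geq4$ for $p\geq409$.
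\end{remark}

\begin{proof}[Proof of Theorem \ref{stable}(a) and (b)]
Let $n\geq10$. The determinant of $\E_n$ is $9-n$, so one of the lattices $\E_{n-1}\subset\E_n$ is unimodular at $p$. Hence $Y=Y_0$ contains an orthogonal sum of $\lfloor n/2\rfloor-1$ hyperbolic planes. The upper bound gives $h_p(\E_n)\leq\lceil n/2\rceil+1$, which proves the second half of (a).

If $n\geq6h+18$, then Lemma \ref{allroots} and Claim \ref{isotropic} give an admissible summand of rank $m=3h+8$. Since $(p-1)^2\geq p^2/4$, condition \eqref{star} follows from
\[ 4m\,3^{h+1}=(96+36h)\,3^h\leq128\cdot4^h\leq p^{m-h-1}. \]
So $K(h)_*(\E_n)$ is even, by Lemma \ref{admissible} and Theorem \ref{dichotomy}.

Homology commutes with sequential homotopy colimits, so $K(h)_*(\E_\infty)$ is even for every $h$. The stable groups are of finite type, by homological stability \cite[Section 3]{Ki2}. By \cite{RWY}, a space of finite type with even Morava K-theory at all heights has even and Landweber flat $p$-completed Brown-Peterson cohomology.
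\end{proof}

\noindent
The other stable groups are reduced to this case by a comparison.

\begin{claim}\label{compare}
Suppose that $\overline\Phi$ contains pairs $(\beta_i,b_i)$ such that $A'=(\beta_j(b_i))$ is an indecomposable generalized Cartan matrix. Let $\G'$ be its group. Then $h_p(\G')\leq h_p(\G)$.
\end{claim}
\begin{proof}
Sending the simple coroots of $\G'$ to the $b_i$ defines a ring map $R\to R'$. It takes $x_{\beta_i}$ to $x_{\alpha'_i}$, and it intertwines the corresponding divided differences. So the image of $J$ generates a proper stable ideal, and it lies in $J'$. If $J$ has finite codimension, each $x_{\alpha_i'}$ is therefore nilpotent in $R'/J'$. Now apply Claim \ref{nilpotent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}(c)]
In the symmetrizable case, scale $Q$ to take the value $1$ on the tail. Let $p$ be an odd prime, not dividing $\det A$, at which Claim \ref{dense} holds and $Q$, if defined, is unimodular. Then the simple roots form a basis of $P$.

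We claim that $\overline\Phi$ contains a pair $(\beta,b)$ in which both $\beta$ and $b$ have coefficients $3,2,1$ at the nodes $t_0,t_1,t_2$. If $A$ is not symmetrizable, vary the coefficients $y$ of $\beta$ and $z$ of $b$ at one other node. Then $\beta(b)$ is $2yz$ plus terms of lower degree, so it takes the value $2$. If $A$ is symmetrizable, the form on the span of the other $n-3$ coroots has rank at least $n-6\geq3$ modulo $p$. So this span contains a hyperbolic plane, and we can arrange that $Q(b)=1$. In both cases Claim \ref{dense} gives the pair.

Regard $(\beta,b)$ as a pair for $\G_j$. Its pairings with the nodes $t_1,\ldots,t_j$ are $-1$ at $t_3$ and zero elsewhere. Together with these nodes it has the Cartan matrix of $\E_{j+1}$. By Claim \ref{compare} and part (a), $h_p(\G_j)$ tends to infinity with $j$. We conclude as in (b).
\end{proof}

\section{Appendix}

\noindent
We record the classical facts about quadratic $\Z_p$-lattices that were used above. A hyperbolic plane has a basis $e,f$ with $Q(e)=Q(f)=0$ and $(e,f)=1$. It is an orthogonal summand of any lattice that contains it. A lattice of rank at least three whose bilinear form is unimodular contains a hyperbolic plane, by Hensel's lemma and the isotropy of ternary forms over $\F_p$.

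\medskip
\noindent
Let $U$ be a hyperbolic plane with basis $e,f$, and let $\Lambda$ be any quadratic lattice. Write the vectors of $U\perp\Lambda$ as $ae+bf+y$. For $z\in\Lambda$, the {\em Eichler transformations} are the isometries
\begin{align*}
\varepsilon(e,z)&:(a,b,y)\longmapsto\big(a+(y,z)-b\,Q(z),\ b,\ y-bz\big),\\
\varepsilon(f,z)&:(a,b,y)\longmapsto\big(a,\ b+(y,z)-a\,Q(z),\ y-az\big).
\end{align*}
They are additive in $z$, and an isometry $g$ fixing $U$ pointwise conjugates $\varepsilon(e,z)$ to $\varepsilon(e,gz)$. For a submodule $\Lambda'\subseteq\Lambda$, let $\Gamma(\Lambda')$ be the group generated by the $\varepsilon(e,z)$ and $\varepsilon(f,z)$ with $z\in\Lambda'$. The following is a form of Eichler's criterion.

\begin{lemma}\label{eichler}
Suppose that $\Lambda'$ contains a hyperbolic plane, and that $x\in U\perp\Lambda$ satisfies $(x,U+\Lambda')=\Z_p$. Then the $\Gamma(\Lambda')$-orbit of $x$ contains vectors with any prescribed component in $U$. If $\Lambda'=\Lambda$, the orbit contains $Q(x)e+f$.
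\end{lemma}
\begin{proof}
Let $e_1,f_1$ be the basis of a hyperbolic plane $U_1\subseteq\Lambda'$, and write $x=(a,b,y)$. If neither $a$ nor $b$ is a unit, then $(y,z)$ is a unit for some $z\in\Lambda'$, and $\varepsilon(e,z)$ makes $a$ a unit. Once $a$ or $b$ is a unit, an Eichler transformation with $z\in U_1$ achieves $(y,f_1)=1$. After that, $\varepsilon(e,tf_1)$ adds $t$ to $a$, and $\varepsilon(f,tf_1)$ adds $t$ to $b$. Neither changes $(y,f_1)$. This proves the first statement. For the second, arrange that $b=1$ and apply $\varepsilon(e,y)$.
\end{proof}

\end{document}
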